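\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\st}{\mathrm{s}}

\begin{document}

\title[A dense set of directions rounds every convex body]
{A short proof that a dense set of directions rounds every convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One pointwise inequality for support functions shows that Steiner
symmetrizations in suitably ordered directions from any dense set round
out all convex bodies at once.
\end{abstract}

\maketitle

\section*{Introduction and background}

Let $K$ be a convex body in $\RR^n$, by which we mean a nonempty compact
convex set, possibly of volume zero. For a unit vector $u$, the
\emph{Steiner symmetral} $\st_uK$ is formed by translating each chord of
$K$ parallel to $u$ along its own line until its midpoint lies in
$u^\perp$. It is a convex body with the same volume as $K$. The map
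$\st_u$ respects inclusions and fixes every ball centered at the origin.
Write $B$ for the closed unit ball, and let $\rho B$, $\rho\ge0$, be the
centered ball with the volume of $K$. A sequence of directions
$u_1,u_2,\ldots$ in the unit sphere $\Sph$ produces the bodies
\begin{equation}\label{seq}
K_0=K,\qquad K_i=\st_{u_i}K_{i-1},
\end{equation}
and one would like these to converge to $\rho B$ in the Hausdorff metric.
In dimension one a single step achieves this, so we assume $n\ge2$.

That some choice of directions succeeds goes back to Gross \cite{Gross},
and Mani \cite{Mani} proved that a random choice succeeds almost surely.
Bianchi, Klain, Lutwak, Yang, and Zhang \cite{BKLYZ} showed that the
directions can be taken from any prescribed dense set, and that a dense
sequence in the wrong order can fail. Vol\v{c}i\v{c} \cite{Volcic} later
found that one ordering of a countable dense set serves for all compact
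sets. The purpose of this note is to give a simpler proof of the theorem
of \cite{BKLYZ}, in the following form.

\begin{quote}
\emph{Every dense set $\Omega\subseteq\Sph$ contains a sequence of
distinct directions for which $K_i\to\rho B$ for every convex body $K$.
If $\Omega$ is countable, this sequence can be taken to be an ordering of
all of $\Omega$, while for another ordering of $\Omega$ and a suitable
$K$ the sequence \eqref{seq} has no limit.}
\end{quote}

The convergence proof in \cite{BKLYZ}, like the textbook argument
\cite{Webster} on which it is modeled, extracts an extremal body with the
Blaschke selection theorem, improves that body by covering a sphere with
caps, and transfers the improvement back by the continuity of $\st_u$.
Continuity fails for bodies of volume zero, which need their own argument.
Another standard route replaces the caps by a strictly monotone integral
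functional, such as the moment of inertia, and an analysis of its equality
cases; see \cite{BBGV,Klain}. Our convergence proof uses no selection
theorem, no continuity of $\st_u$, no integral functional, and no equality
cases. It consists of a single estimate, inequality \eqref{key} below,
which holds regardless of the dimension of $K$.

The ingredients are not new. The starting point is the classical fact that
the Steiner symmetral lies inside the Minkowski symmetral. This was applied
to convergence questions by Klartag \cite{Klartag}, by Coupier and Davydov
\cite{CD}, and recently by Ulivelli \cite{Ulivelli}, who iterates it, as we
do, and then argues with $L^2$ norms and the selection theorem. Spreading
a gap over the sphere by reflections is the idea behind the caps in
\cite{BKLYZ,Webster}. Lowering the maximum of a support function by
averaging is the idea behind Hadwiger's theorem on rotation means
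\cite[Section 3.3]{Schneider}, and our bookkeeping resembles Doeblin's
minorization argument for Markov chains. What is added here is the
observation that the resulting bound depends only on the number and the
fineness of the directions used, which makes the other tools unnecessary.

Section~\ref{bad} treats the failing order. Section~\ref{good}, which can
be read independently, proves convergence. Throughout,
$\sigma_ux=x-2(x\cdot u)u$ is the reflection in $u^\perp$. Any two unit
vectors $v,w$ are exchanged by some $\sigma_u$: take $u=(v-w)/|v-w|$, or
any $u\perp v$ if $v=w$. Note also that a dense subset of $\Sph$ remains
dense when finitely many points are removed.

\section{Directions that turn slowly can fail}\label{bad}

The mechanism of this section is that of the examples in \cite{BKLYZ},
including the one credited there to Gronchi; see also
\cite[Example 2.1]{BBGV} and \cite{BF}. We arrange it to cover every
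dimension and every countable dense set $\Omega$.

First order $\Omega$ so that
\begin{equation}\label{slow}
\sum_{i=1}^\infty|u_{i+1}-u_i|^2\le\frac12 .
\end{equation}
To do so, fix a list of $\Omega$ and let $u_1$ be its first entry. At
stage $k=1,2,\ldots$, let $\omega$ be the first entry not yet used, and
travel from the current direction to $\omega$ along a shortest arc in $N$
equal steps. The squared lengths of the steps total at most $\pi^2/N$,
which is less than $2^{-k-1}$ for large $N$. The total stays below
$2^{-k-1}$ when the intermediate points are moved slightly, to distinct
unused points of $\Omega\setminus\{\omega\}$. Append these points and then
$\omega$ to the sequence. Every entry is eventually used, and \eqref{slow}
holds.

Let $x_1$ be a unit vector orthogonal to $u_1$, and let $K$ be any convex
body that contains $x_1$ and has smaller volume than $2^{-1/2}B$. Define
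$x_{i+1}$ to be the orthogonal projection of $x_i$ onto $u_{i+1}^\perp$. A
Steiner symmetral contains the projection of the original body onto the
hyperplane of symmetry, so $x_i\in K_i$ for all $i\ge1$. Since
$x_i\perp u_i$ and $|x_i|\le1$,
\[
|x_i|^2-|x_{i+1}|^2=\bigl(x_i\cdot(u_{i+1}-u_i)\bigr)^2
\le|u_{i+1}-u_i|^2 .
\]
Hence $|x_i|^2\ge1/2$ for all $i$.

Suppose that $K_i$ converged to a convex body $L$. Each unit vector $u$ is
the limit of a subsequence of $(u_i)$, and $\sigma_{u_i}K_i=K_i$, so
$\sigma_uL=L$ for all $u$. Thus $L$ is a centered ball, and its radius is
at least $2^{-1/2}$. But volume is continuous on convex bodies
\cite[Theorem 1.8.20]{Schneider}, so $L$ has the volume of $K$. This
contradicts the choice of $K$, and the sequence \eqref{seq} has no limit.

\section{Directions that keep forming nets succeed}\label{good}

Call a finite list of directions an \emph{$\varepsilon$-net} if every unit
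vector is within distance $\varepsilon$ of one of them. We show that
$K_i\to\rho B$ for every convex body $K$ under the following condition.
\begin{quote}
$(*)$ \emph{For each $\varepsilon>0$ there is an $m$ such that
$u_{i+1},\ldots,u_{i+m}$ is an $\varepsilon$-net for infinitely many $i$.}
\end{quote}

Any dense set $\Omega$ supplies such a sequence. For each $k$, fix a finite
cover of $\Sph$ by open caps of diameter at most $1/k$. Choosing one unused
direction of $\Omega$ from each cap gives a $(1/k)$-net whose length
depends only on $k$. Write down such nets one after another, for
$k=1;\ 1,2;\ 1,2,3;\ \ldots$. If $\Omega$ is countable, fix a list of it
and insert after each net the first entry not yet used, so that every
direction of $\Omega$ occurs exactly once.

Now assume $(*)$. For $v\in\Sph$ let $h_i(v)=\max_{x\in K_i}x\cdot v$ be
the support function of $K_i$, and put
\[
R_i=\max_{\Sph}h_i,\qquad r_i=\min_{\Sph}h_i .
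\]
Then $R_iB$ is the smallest centered ball containing $K_i$, so
$R_0\ge R_1\ge\cdots\ge0$, and each $h_i$ is Lipschitz with constant $R_0$.
If $r_i>0$, then $r_iB\subseteq K_i$. Comparing volumes gives
$r_i\le\rho\le R_i$. The task is to make $R_i-r_i$ small.

A point $x\in K_i$ has the form $y+tu_i$ with $y\perp u_i$. If $y+cu_i$ is
the midpoint of the chord of $K_{i-1}$ on the same line, then
$p=y+(c+t)u_i$ and $q=y+(c-t)u_i$ lie in $K_{i-1}$, and
$x=\frac12(p+\sigma_{u_i}q)$. Taking the inner product with $v$, we obtain
\begin{equation}\label{avg}
2h_i(v)\le h_{i-1}(v)+h_{i-1}(\sigma_{u_i}v).
\end{equation}

Suppose that $u_{i+1},\ldots,u_{i+m}$ is an $\varepsilon$-net. For
$0\le j\le m$, measure the gap between $K_{i+j}$ and the sphere of radius
$R_i$ by
\[
g_j=2^j\,(R_i-h_{i+j})\ge0 .
\]
By \eqref{avg}, $g_j(v)\ge g_{j-1}(v)+g_{j-1}(\sigma_{u_{i+j}}v)$. Both
terms on the right are nonnegative. Keeping the first shows that
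$g_0\le g_1\le\cdots\le g_m$, and keeping the second then gives
\begin{equation}\label{spread}
g_m(v)\ge g_j(v)\ge g_{j-1}(\sigma_{u_{i+j}}v)\ge g_0(\sigma_{u_{i+j}}v),
\qquad 1\le j\le m .
\end{equation}
Choose $v$ with $h_{i+m}(v)=R_{i+m}$ and $w$ with $h_i(w)=r_i$. Choose $u$
with $\sigma_uv=w$, and then $j$ with $|u_{i+j}-u|\le\varepsilon$. The
formula for a reflection gives $|\sigma_{u_{i+j}}v-w|\le4\varepsilon$, so
$h_i(\sigma_{u_{i+j}}v)\le r_i+4\varepsilon R_0$. Therefore \eqref{spread}
yields
\begin{equation}\label{key}
R_i-r_i\le2^m\,(R_i-R_{i+m})+4\varepsilon R_0 .
\end{equation}

Given $\delta>0$, fix $\varepsilon$ with $4\varepsilon R_0<\delta$, and take
$m$ from $(*)$. The monotone sequence $R_i$ converges, so
$2^m(R_i-R_{i+m})\to0$. Since \eqref{key} holds for infinitely many $i$,
there is an $i$ with $R_i-r_i<\delta$. Because $r_i\le\rho\le R_i$, it
follows that
\[
K_i\subseteq(\rho+\delta)B
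\qquad\text{and, if $\delta<\rho$,}\qquad
(\rho-\delta)B\subseteq K_i .
\]
Further symmetrizations preserve both inclusions. As $\delta$ can be
arbitrarily small, $K_i\to\rho B$; when $\rho=0$ the first inclusion alone
says so. This completes the proof.

\section{Related results and a question}

Condition $(*)$ also recovers two other known theorems for convex bodies.
If the $u_i$ are independent and uniformly distributed, then for each $k$,
with probability one, infinitely many blocks of consecutive directions
visit the caps of the $k$th cover in turn. So $(*)$ holds almost surely,
which gives Mani's theorem \cite{Mani}. If $n=2$ and
$u_i=(\cos i\alpha,\sin i\alpha)$ with $\alpha/\pi$ irrational, then some
initial block is an $\varepsilon$-net, and every block of the same length
is a rotation of it. This gives the convex case of
\cite[Theorem 5.1]{BBGV}.

Condition $(*)$ is not necessary, since a suitable finite set of directions
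can already round every convex body \cite{BGG,Klain}. The questions on
convergence in shape raised at the end of \cite{BKLYZ} are taken up in
\cite{BBGV} and, for arbitrary sequences of directions and convex bodies,
in \cite{Ulivelli}.

Finally, the proof makes no attempt at speed, and far better rates are
known for well-chosen directions \cite{Klartag}. Can the factor $2^m$ in
\eqref{key} be replaced by one that grows polynomially in $m$, for fixed
$n$ and $\varepsilon$?

\begin{thebibliography}{99}

\bibitem{BBGV}
G. Bianchi, A. Burchard, P. Gronchi, and A. Vol\v{c}i\v{c},
\emph{Convergence in shape of Steiner symmetrizations},
Indiana Univ. Math. J. \textbf{61} (2012), 1695--1710.

\bibitem{BGG}
G. Bianchi, R. J. Gardner, and P. Gronchi,
\emph{Convergence of symmetrization processes},
Indiana Univ. Math. J. \textbf{71} (2022), 785--817.

\bibitem{BKLYZ}
G. Bianchi, D. A. Klain, E. Lutwak, D. Yang, and G. Zhang,
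\emph{A countable set of directions is sufficient for Steiner
symmetrization}, Adv. in Appl. Math. \textbf{47} (2011), 869--873.

\bibitem{BF}
A. Burchard and M. Fortier, \emph{Random polarizations},
Adv. Math. \textbf{234} (2013), 550--573.

\bibitem{CD}
D. Coupier and Yu. Davydov, \emph{Random symmetrizations of convex bodies},
Adv. in Appl. Probab. \textbf{46} (2014), 603--621.

\bibitem{Gross}
W. Gross, \emph{Die Minimaleigenschaft der Kugel},
Monatsh. Math. Phys. \textbf{28} (1917), 77--97.

\bibitem{Klain}
D. A. Klain, \emph{Steiner symmetrization using a finite set of
directions}, Adv. in Appl. Math. \textbf{48} (2012), 340--353.

\bibitem{Klartag}
B. Klartag, \emph{Rate of convergence of geometric symmetrizations},
Geom. Funct. Anal. \textbf{14} (2004), 1322--1338.

\bibitem{Mani}
P. Mani-Levitska, \emph{Random Steiner symmetrizations},
Studia Sci. Math. Hungar. \textbf{21} (1986), 373--378.

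\bibitem{Schneider}
R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory},
second expanded edition, Cambridge University Press, 2014.

\bibitem{Ulivelli}
J. Ulivelli, \emph{Iterated Steiner symmetrization of convex bodies always
converges in shape}, preprint (2026), arXiv:2611.21167.

\bibitem{Volcic}
A. Vol\v{c}i\v{c}, \emph{On iterations of Steiner symmetrizations},
Ann. Mat. Pura Appl. \textbf{195} (2016), 1685--1692.

\bibitem{Webster}
R. Webster, \emph{Convexity}, Oxford University Press, 1994.

\end{thebibliography}

\end{document}
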